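\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pet}{\pi_1^{\text{\normalfont\'et}}}
\newcommand{\ptemp}{\pi_1^{\mathrm{temp}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
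\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Counterexamples to the Lefschetz theorem for tempered fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Grothendieck, a smooth projective variety of dimension at least three has the same \'etale fundamental group as each of its smooth ample divisors. We show that the analog for Andr\'e's tempered fundamental group is false: the natural homomorphism need not be surjective, and it need not be injective. The examples come from lifts of supersingular Ekedahl-Oort strata. The failure of injectivity is derived from Deligne's non-residually finite central extension of $\mathrm{Sp}_{2g}(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}
Grothendieck's version of the Lefschetz hyperplane theorem reads as follows.

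\begin{theorem}\label{theorem:grothendieck}\cite[Expos\'e XII, Corollaire 3.5]{SGA2}
Let $X$ be a smooth connected projective variety of dimension at least $3$ over an algebraically closed field, and let $D\subset X$ be a smooth ample divisor. Then $D$ is connected and
\[\pet(D)\longrightarrow \pet(X)\]
is an isomorphism.
\end{theorem}

Over $\mathbb{C}$, this is the profinite completion of a theorem on topological fundamental groups. Over a non-archimedean field, the counterpart of the topological fundamental group is the \emph{tempered fundamental group} of Andr\'e \cite[III.2]{And03}. It accounts both for the finite \'etale covers of a variety and for the topological coverings of their Berkovich spaces. Lepage \cite{Lep10} has carried over to it, in characteristic zero, several standard properties of $\pet$, among them birational invariance and the K\"unneth formula. We ask whether Theorem \ref{theorem:grothendieck} can be added to this list.

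\begin{setup}\label{setup}
Let $C$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, with residue characteristic $p>0$. Let $X/C$ be a smooth connected projective variety of dimension at least $3$ and let $j\colon D\hookrightarrow X$ be a smooth ample divisor. A base point in $D(C)$ gives a continuous homomorphism
\[j_*\colon \ptemp(D)\longrightarrow\ptemp(X),\]
which is an isomorphism on profinite completions by Theorem \ref{theorem:grothendieck}.
\end{setup}

\begin{question}\label{question}
For $(X,D)$ as in Setup \ref{setup}, is $j_*$ an isomorphism?
\end{question}

The earlier work that we know of concerns the topological space $X^{\an}$ alone. Payne \cite{Pay15} gave an example in which the Lefschetz theorem with integer coefficients fails for Berkovich spaces, while Shen \cite{She16} proved such a theorem for the loci of effective divisor classes in a Jacobian. Question \ref{question} is of a different kind, since every \emph{finite} covering of $D$, topological or not, does extend to a tempered covering of $X$. We show that the answer is negative, for two separate reasons.

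\begin{theorem}\label{theorem:not_surjective}
For every field $C$ as in Setup \ref{setup} and every $n\geq 3$, there is a pair $(X,D)$ with $\dim X=n$ such that:
\begin{enumerate}
\item the image of $j_*$ has uncountable index; and
\item some continuous homomorphism from $\ptemp(D)$ onto an infinite discrete group does not extend continuously to $\ptemp(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem:not_injective}
Suppose that $C$ has characteristic zero and that $p\geq 5$. Then there is a pair $(X,D)$ as in Setup \ref{setup} for which $j_*$ is not injective.
\end{theorem}

\begin{remark}
Both constructions rely on supersingular abelian varieties, and we prove nothing in residue characteristic zero. In Theorem \ref{theorem:not_injective} we do not control $\dim X$: we exhibit a kernel for a three-dimensional complete intersection, and conclude that injectivity fails for one of the divisors that cut it out. Neither theorem says anything about the density of the image of $j_*$.
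\end{remark}

Theorem \ref{theorem:not_surjective} is an instance of the following criterion, in which no moduli space appears.

\begin{theorem}\label{theorem:criterion}
In the situation of Setup \ref{setup}, suppose that $D\subset X$ has a flat projective model $\cD\subset\cX$ over a complete discrete valuation ring $O\subset\cO_C$ with residue field $k=\overline{\mathbb{F}}_p$. Let $\ell\neq p$ be an odd prime and let $\cA\to\cX$ be an abelian scheme with $\cA[\ell]$ constant. Suppose further that:
\begin{enumerate}
\item[(a)] every fiber of $\cA$ over $\cD_k$ is supersingular; and
\item[(b)] some fiber of $\cA$ over $\cX_k$ is not supersingular.
\end{enumerate}
Then both conclusions of Theorem \ref{theorem:not_surjective} hold for $(X,D)$, and $\pi_1(D^{\an})$ is infinite.
\end{theorem}

As an application, the Lefschetz theorem may fail even when the ambient variety is defined over $\overline{\mathbb{F}}_p$.

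\begin{corollary}\label{corollary:constant}
Suppose that $C$ has characteristic $p$. There are a smooth projective threefold $W/\overline{\mathbb{F}}_p$ and a smooth ample divisor $D\subset W_C$ such that $\ptemp(W_C)$ is profinite, whereas $\ptemp(D)$ has an infinite discrete quotient. In particular, these two topological groups are not isomorphic.
\end{corollary}

The proofs of Theorems \ref{theorem:not_surjective} and \ref{theorem:not_injective} go as follows.
\begin{enumerate}
\item[\textbf{Step 1}] In Section \ref{section:EO}, we lift Boxer's generalized Hasse invariants. This produces complete intersections in the Siegel modular scheme whose special fibers are unions of small Ekedahl-Oort strata.
\item[\textbf{Step 2}] In Section \ref{section:criterion}, we prove Theorem \ref{theorem:criterion} and deduce Theorem \ref{theorem:not_surjective}. Over $D$, the coverings $\cA[\ell^r]$ are all topological, so that their monodromy group is countable. Over $X$, the Galois group of a single point already has uncountable monodromy.
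\item[\textbf{Step 3}] In Section \ref{section:root}, we use the determinant line bundle of Bhatt-Scholze to attach a $(p-1)$-th root of the Hodge line bundle to a quasi-isogeny with a constant abelian scheme. In Section \ref{section:tubes}, we explain how such data on a special fiber yield topological coverings of the generic fiber.
\item[\textbf{Step 4}] In Section \ref{section:ambient}, we construct a variety $X$ on which the Hodge line bundle has a global $(p-1)$-th root. This root defines a cyclic covering of a subvariety $F\subset X$. By Deligne's theorem, tempered coverings of $X$ detect at most a quotient of order $2$ of its group.
\item[\textbf{Step 5}] In Section \ref{section:intersection}, we find a complete intersection in $X$ along which the two kinds of roots agree pointwise. Their isomorphisms form an infinite topological covering, which detects the whole cyclic group.
\end{enumerate}
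Corollary \ref{corollary:constant} is proved in Section \ref{section:applications}. Appendix \ref{appendix} collects the facts on tempered coverings that we need.

\section{Notation}
We keep the following notation until the end of the article.
\begin{itemize}
\item $C$ is as in Setup \ref{setup}, with valuation ring $\cO_C$ and residue field $k_C$.
\item $k=\overline{\mathbb{F}}_p$, $E/k$ is a supersingular elliptic curve, $e:=p-1$, and $\ell\neq p$ is an odd prime.
\item $O\subset \cO_C$ is a complete discrete valuation ring for the induced valuation, with residue field $k$, uniformizer $\varpi$, and fraction field $K$. One may take $W(k)$ or $k[[t]]$, according to the characteristic of $C$.
\item For a flat projective $O$-scheme $\cX$:
\begin{itemize}
\item $\cX_k$ and $\cX_K$ are its fibers, and $X:=\cX\otimes_OC$;
\item $\red\colon\cX_K^{\an}\to\cX_k$ is the reduction map;
\item $]Y[\;:=\red^{-1}(Y)$ is the tube of a closed subset $Y\subset\cX_k$; it is open.
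\end{itemize}
The same conventions apply to $\cD$, $\cF$, $\cY$, etc.
\item $\cS/O$ is a connected component of the moduli scheme of principally polarized abelian schemes of dimension $g$ with full level $\ell$ structure. It is smooth with geometrically connected fibers \cite{FC90}.
\begin{itemize}
\item $\cA\to\cS$ is the universal abelian scheme;
\item $\cS^*$ is the minimal compactification;
\item $\omega$ is the determinant of the Hodge bundle; it extends to an ample line bundle on $\cS^*$.
\end{itemize}
Pullbacks of $\cA$ and $\omega$ are denoted by the same letters.
\end{itemize}
We often use the following observation. If $L$ is a line bundle on $\cX$ and $f\in H^0(\cX,L)$, then $f+\varpi H^0(\cX,L)$ is Zariski dense in $H^0(\cX_K,L)$. Hence $f$ can be made general on the generic fiber without changing its reduction.

\section{The theory of Ekedahl-Oort strata}\label{section:EO}

The Ekedahl-Oort strata $S_\varphi\subset\cS_k$ are indexed by the \emph{elementary sequences}, that is, the maps $\varphi\colon\{0,\dots,g\}\to\Z$ with $\varphi(0)=0$ and $\varphi(i)\leq\varphi(i+1)\leq\varphi(i)+1$. Set $|\varphi|:=\sum_i\varphi(i)$. For the first part of the next theorem, see \cite{Oor01} and, for smoothness, \cite{EvdG09}; for the second, \cite[Theorem 1.1]{Oor74}; for the third, \cite{CO11,Har10}.

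\begin{theorem}[Oort]\label{theorem:oort}
Let $\varphi$ be an elementary sequence.
\begin{enumerate}
\item $S_\varphi$ is non-empty and smooth of pure dimension $|\varphi|$, and its closure is a union of strata.
\item If $\varphi(1)=0$, then $S_\varphi$ has $p$-rank zero and its closure in $\cS_k$ is projective.
\item $S_\varphi$ is contained in the supersingular locus if and only if $\varphi(\lfloor (g+1)/2\rfloor)=0$.
\end{enumerate}
\end{theorem}

The stratification extends to $\cS_k^*$, and the strata of $p$-rank zero acquire no boundary points. Let $Z_i\subset\cS_k^*$ be the reduced union of the closures of the extended strata with $|\varphi|=i$. Set $t:=g(g+1)/2$, so that $Z_t$ is all of $\cS_k^*$. The following is due to Boxer \cite[Sections 1.4--1.6]{Box15}; see also Goldring-Koskivirta \cite{GK19}.

\begin{theorem}[Boxer]\label{theorem:boxer}
The scheme $Z_i$ has pure dimension $i$. For $0<i\leq t$, some positive power of $\omega|_{Z_i}$ has a section whose zero set is $Z_{i-1}$.
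\end{theorem}

In \emph{loc.\ cit.}, powers of these sections are lifted to a regular sequence modulo powers of $p$. We lift them to $O$.

\begin{proposition}\label{prop:lift}
Let $d\geq 2$ and $g=2d$. There are closed subschemes $\cD\subset\cX\subset\cS$ which are flat projective local complete intersections over $O$, such that:
\begin{enumerate}
\item $X$ and $D$ are smooth and connected of dimensions $d+1$ and $d$;
\item for some projective embedding of $\cS^*_C$, the variety $X$ is cut out on $\cS^*_C$ by $t-d-1$ hyperplanes, and $D$ by one more;
\item every fiber of $\cA$ over $\cD_k$ is supersingular, and some fiber over $\cX_k$ is not.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be large and divisible, so that $\omega^m$ is very ample on $\cS^*$. By Serre vanishing, for $d<i\leq t$ there is a section $f_i\in H^0(\cS^*,\omega^m)$ whose restriction to $Z_i$ is a power of the section in Theorem \ref{theorem:boxer}. We may assume that the $f_i$ are general on the generic fiber. Set
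\[\cX:=V(f_{d+2},\dots,f_t),\qquad \cD:=V(f_{d+1},\dots,f_t).\]
By descending induction, the special fibers have supports $Z_{d+1}$ and $Z_d$.

If $\varphi(1)=1$, then $|\varphi|\geq g>d+1$. Therefore $Z_{d+1}$ misses the boundary by Theorem \ref{theorem:oort}(2), and by properness so does $\cX$. As $\cS$ is regular and the special fibers have the expected dimension, the equations form a regular sequence together with $\varpi$. This gives flatness and (2), and (1) follows from the theorems of Bertini.

If $\varphi(d)\geq1$, then $|\varphi|\geq d+1$. Equality holds for the sequence with $\varphi(i)=0$ for $i<d$ and $\varphi(i)=1$ for $i\geq d$. By Theorem \ref{theorem:oort}(3), $Z_d$ is contained in the supersingular locus and $Z_{d+1}$ is not.
\end{proof}

\section{Supersingular reduction and \texorpdfstring{$\ell$}{l}-adic monodromy}\label{section:criterion}

In this section we prove Theorem \ref{theorem:criterion}. We write $g$ for the relative dimension of $\cA$, and
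\[\rho\colon\ptemp(X)\longrightarrow\pet(X)\longrightarrow\mathrm{GL}_{2g}(\Z_\ell)\]
for the monodromy of its Tate module. Three lemmas come first.

\begin{lemma}\label{lemma:field}
Let $\kappa$ be a field containing $k$ and let $A/\kappa$ be a supersingular abelian variety of dimension $g$ with $A[\ell]$ constant. Then $A[\ell^r]$ is constant for all $r$, and $A$ is isogenous to $E^g_\kappa$ over $\kappa$.
\end{lemma}

\begin{proof}
There is an isogeny $A\to E^g$ over $\overline{\kappa}$ by \cite[Theorem 4.2]{Oor74}. Like any homomorphism of abelian varieties, it is defined over a finite separable extension of $\kappa$. As the $\ell$-power torsion of $E$ is defined over $k$, the Galois group of $\kappa$ acts on $T_\ell A$ through a finite group. This group lies in $1+\ell M_{2g}(\Z_\ell)$, which is torsion-free because $\ell$ is odd. So the action is trivial. A homomorphism is determined by its effect on Tate modules, hence the isogeny is Galois invariant.
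\end{proof}

\begin{lemma}\label{lemma:countable}
Under the hypotheses of Theorem \ref{theorem:criterion}, $\rho\circ j_*$ factors through $\pi_1(D^{\an})$. In particular, its image is countable.
\end{lemma}

\begin{proof}
Let $\xi\in D^{\an}$, with completed residue field $\cH(\xi)$. The map $\mathrm{Spec}\,\cH(\xi)\to\cD$ extends to the valuation ring of $\cH(\xi)$, which is henselian. Over its residue field, $\cA[\ell^r]$ is constant by (a) and Lemma \ref{lemma:field}. Hence $\cA[\ell^r]$ is constant over $\cH(\xi)$. By Proposition \ref{prop:facts}(3), $\cA[\ell^r]|_D$ is a topological covering for every $r$. This gives the factorization, and $\pi_1(D^{\an})$ is countable by Proposition \ref{prop:facts}(1).
\end{proof}

\begin{lemma}\label{lemma:uncountable}
Under the hypotheses of Theorem \ref{theorem:criterion}, the image of $\rho$ is uncountable.
\end{lemma}

\begin{proof}
The scheme $\cX_k\otimes k_C$ is connected. By (a) and (b), its supersingular locus is a non-empty proper closed subset. So it has an irreducible component $T$ that contains a supersingular point and whose generic point is not supersingular. By flatness, $\dim T=\dim X$, and some $\xi\in X^{\an}$ reduces to the generic point of $T$.

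Let $\kappa$ be the residue field of the valued field $\cH(\xi)$. It contains $k_C(T)$, so $\xi$ is a valuation of $C(X)$ for which equality holds in Abhyankar's inequality. It follows that $\kappa$ is finitely generated over $k_C$ \cite[VI, \S10.3]{Bou}, hence finite over $k_C(T)$.

We claim that the Galois group of $\kappa$ has infinite image on $T_\ell\cA_\kappa$. If not, all the $\ell$-power torsion is rational over a finite extension $\kappa'$. Let $\tau\colon B_{\kappa'}\to\cA_{\kappa'}$ be the $\kappa'/k_C$-trace; it has finite kernel. By the Lang-N\'eron theorem \cite[Theorem 2.1]{Con06}, the group $\cA(\kappa')/\tau B(k_C)$ is finitely generated. So the divisible group $\cA[\ell^\infty](\kappa')$ lies in the image of $\tau$, and $\tau$ is an isogeny. It extends to an isogeny over the normalization of $T$ in $\kappa'$ \cite[Proposition I.2.7]{FC90}. Thus all the geometric fibers over $T$ are isogenous to $B$, contrary to the choice of $T$.

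The Galois group of $\cH(\xi)$ surjects onto that of $\kappa$. Its image in $\mathrm{GL}_{2g}(\Z_\ell)$ is therefore an infinite compact group, hence uncountable. By Proposition \ref{prop:facts}(2), a conjugate of this group lies in the image of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:criterion}]
By Lemmas \ref{lemma:countable} and \ref{lemma:uncountable}, the image of $j_*$ has uncountable index.

Let $\Delta$ be the image of $\rho\circ j_*$, with the discrete topology. By Lemma \ref{lemma:countable}, $\Delta$ is a quotient of $\pi_1(D^{\an})$, so $\ptemp(D)\to\Delta$ is continuous. Suppose that it has a continuous extension $\rho'\colon\ptemp(X)\to\Delta$. Modulo $\ell^r$, both $\rho$ and $\rho'$ factor through $\pet(X)$, and they agree on $\pet(D)$. By Theorem \ref{theorem:grothendieck}, $\rho=\rho'$, which contradicts Lemma \ref{lemma:uncountable}. Finally, $\Delta$ is infinite, since a homomorphism to a finite group would extend by Theorem \ref{theorem:grothendieck}.
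\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:not_surjective}]
Apply Theorem \ref{theorem:criterion} to the pair of Proposition \ref{prop:lift} with $d=n-1$.
\end{proof}

\section{A root of the Hodge bundle, after Bhatt-Scholze}\label{section:root}

Let $S$ be a reduced noetherian $k$-scheme and let $A/S$ be an abelian scheme of relative dimension $g$, with Hodge line bundle $\omega$. Recall that $e=p-1$.

\begin{definition}
A \emph{root of $\omega$} over $S$ is a line bundle $N$ on the perfection $S_{\perf}$, together with an isomorphism $N^e\cong\omega$.
\end{definition}

The isomorphisms between two roots form an \'etale $\mu_e$-torsor over $S_{\perf}$, or equivalently over $S$.

\begin{proposition}\label{prop:root}
To each quasi-isogeny $\psi\colon A\to E^g_S$ one can attach a root $N_\psi$ of $\omega$, compatibly with base change in $S$. If $\gamma$ is a self-quasi-isogeny of $E^g$, then the roots $N_{\gamma\psi}$ and $N_\psi$ are isomorphic.
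\end{proposition}

We need the following result \cite[Theorem 5.7]{BS17}. It underlies the line bundle on the Witt vector affine Grassmannian whose existence was conjectured by Zhu \cite{Zhu17}.

\begin{theorem}[Bhatt-Scholze]\label{theorem:BS}
Let $S$ be a quasi-compact quasi-separated perfect $\mathbb{F}_p$-scheme. The determinant map from the $K$-theory of $S$ to graded line bundles on $S$ extends, functorially in $S$, to the $K$-theory of perfect complexes on $W(S)$ supported on $S$.
\end{theorem}

Call a finite locally free $W(\cO_S)$-module $M$ a \emph{lattice} in $M[1/p]$. For two lattices $M,M'$ in the same module, set
\[[M:M']:=\det(M/p^aM')\otimes\det(M'/p^aM')^{-1}\qquad (a\gg0).\]
By Theorem \ref{theorem:BS}, this is a line bundle on $S$, compatible with base change and with isomorphisms of the ambient module. There are natural isomorphisms
\begin{equation}\label{eq:additive}
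[M:M']\otimes[M':M'']\cong[M:M''],
\end{equation}
which are associative. If $M'\subset M$ and $M/M'$ is a vector bundle on $S$, then $[M:M']$ is its usual determinant.

\begin{proof}[Proof of Proposition \ref{prop:root}]
We work on $S_{\perf}$. Let $M$ and $M_0$ be the contravariant Dieudonn\'e modules of $A$ and $E^g$. Via $\psi$, they are lattices in the same isocrystal. Write $FM\subset M$ for the image of the linearized Frobenius. The Cartier isomorphism identifies $M/FM$ with the Frobenius pullback of the Hodge bundle, so $[M:FM]\cong\omega^p$. The line bundle $[M_0:FM_0]$ comes from $k$; we fix a trivialization over $k$.

Set $L:=[M:M_0]$. The Frobenius pullback of $L$ is $L^p$, and the Frobenius of the isocrystal identifies it with $[FM:FM_0]$. By \eqref{eq:additive},
\begin{equation}\label{eq:frobenius}
L^p\cong[FM:FM_0]\cong[M:FM]^{-1}\otimes[M:M_0]\otimes[M_0:FM_0]\cong\omega^{-p}\otimes L.
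\end{equation}
Hence $N_\psi:=(L\otimes\omega)^{-1}$ satisfies $N_\psi^{p-1}\cong\omega^p\otimes\omega^{1-p}=\omega$. Each step commutes with base change.

Passing from $\psi$ to $\gamma\psi$ replaces $M_0$ by another lattice $M_0'$ defined over $k$. By \eqref{eq:additive} and its associativity, $L$ and the isomorphism \eqref{eq:frobenius} get tensored with the corresponding data for the pair $(M_0,M_0')$. These come from $k$. So the two roots differ by a $\mu_e$-torsor over $k$, which is trivial.
\end{proof}

By Lemma \ref{lemma:field} and Proposition \ref{prop:root}, a supersingular point $z$ of $\cS_k$, closed or not, carries a root $N_z$ of $\omega$ over its residue field $\kappa(z)$. This root is well defined up to isomorphism. The next lemma records all of these roots by finitely many sections.

\begin{lemma}\label{lemma:sections}
Let $\cY\subset\cS$ be a closed subscheme, projective over $O$, with supersingular special fiber. There are $m\geq0$ and $\sigma_1,\dots,\sigma_r\in H^0(\cY,\omega^{1+em})$ with the following property. For every point $z\in\cY_k$, some $\sigma_i(z)$ is the $e$-th power of a basis of $N_z\otimes\omega^m$.
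\end{lemma}

\begin{proof}
Let $Y\subset\cY_k$ be an integral closed subscheme with function field $\kappa$. By noetherian induction, it suffices to find a dense open subset of $Y$ on which a single section works, for all $m$ large and divisible.

Choose a quasi-isogeny $\psi$ over $\kappa$ and a basis $\nu$ of $N_\psi$ over $\kappa_{\perf}$. Write $\nu^e=u\beta$, where $\beta$ is a basis of $\omega$ over $\kappa$ and $u\in\kappa_{\perf}^\times$. For large $s$ we have $u^{p^s}\in\kappa$, and $e$ divides $p^s-1$. Multiplying $\nu$ by $u^{(p^s-1)/e}$, we may assume that $\nu^e$ is defined over $\kappa$.

As $\omega$ is ample, there is a non-zero $h\in H^0(Y,\omega^a)$, with $a>0$, such that $\psi$ extends over $\{h\neq0\}$, and $\nu$ and $\nu^e$ extend there to bases of $N_\psi$ and $\omega$. Let $m=ab$ with $b\gg0$. Then $(h^b\nu)^e$ extends to a section of $\omega^{1+em}$ on $Y$, and this section lifts to $\cY$ by Serre vanishing.
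\end{proof}

\section{A lemma in the style of Achinger-Lara-Youcis}\label{section:tubes}

In \cite{ALY22}, infinite coverings of a special fiber are shown to give covering spaces of the generic fiber. The method is to reach normalizations by blowing up the model, and then to take tubes. We need a variant that produces \emph{topological} coverings, and we prove it by the same method.

\begin{definition}
Let $Z$ be a $k$-scheme of finite type, and let $\cQ$ be a presheaf of sets on the category of non-empty connected reduced noetherian $Z$-schemes. We say that $\cQ$ is \emph{constant over $Y$} if $\cQ(Y)\to\cQ(Y')$ is bijective for every morphism $Y'\to Y$ in this category. We say that $\cQ$ is \emph{split} if it is constant over the normalization of every integral closed subscheme of $Z$.
\end{definition}

A split presheaf is in particular constant over $\mathrm{Spec}\,\kappa(z)$ for every $z\in Z$.

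\begin{lemma}\label{lemma:tubes}
Let $\cD$ be a flat projective $O$-scheme and let $\cQ$ be a split presheaf on $\cD_k$. There is a topological covering $\cQ^{\an}\to D^{\an}$ with the following property. Let $\cF\subset\cD$ be a closed subscheme, flat over $O$. Suppose that $\cQ|_{\cF_k}$ is represented by $\coprod_a\cF_{a,k}$ for some finite \'etale covers $\cF_a\to\cF$. Then
\[\cQ^{\an}|_{F^{\an}}\cong\coprod_aF_a^{\an}.\]
\end{lemma}

\begin{proof}
It suffices to construct the covering over $\cD_K^{\an}$ and to pull it back. We define its fiber over $\xi$ to be the value of $\cQ$ on the residue field of $\red(\xi)$.

A \emph{chart} is a pair $(\cD',Y)$, where $\cD'\to\cD$ is a blow-up with center supported in the special fiber, and $Y\subset\cD'_k$ is a connected reduced closed subscheme over which $\cQ$ is constant. Let $\xi\in\;]Y[$ have reductions $z'\in Y$ and $z\in\cD_k$. The bijections
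\[\cQ(Y)\xrightarrow{\ \sim\ }\cQ(z')\xleftarrow{\ \sim\ }\cQ(z)\]
identify all the fibers over the open set $]Y[$ with $\cQ(Y)$.

The charts cover $\cD_K^{\an}$. Indeed, given $\xi$, let $Y_0$ be the closure of $z=\red(\xi)$. The normalization $Y\to Y_0$ is projective and birational, hence is the blow-up of a non-zero ideal of $\cO_{Y_0}$. Let $\cD'$ be the blow-up of the preimage of this ideal in $\cO_\cD$. It is an isomorphism near $z$, and the strict transform of $Y_0$ is $Y$. So $(\cD',Y)$ is a chart with $\xi\in\;]Y[$.

Given two charts $(\cD_1,Y_1)$ and $(\cD_2,Y_2)$, choose a blow-up that dominates both. The intersection of the preimages of $Y_1$ and $Y_2$ has finitely many connected components $Y'$, which we give the reduced structure. Their tubes form an open partition of $]Y_1[\;\cap\;]Y_2[$. On $]Y'[$, the transition map is the fixed bijection $\cQ(Y_1)\cong\cQ(Y')\cong\cQ(Y_2)$. Thus the transition maps are locally constant, and the charts define a topological covering.

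For the last assertion, let $(\cD',Y)$ be a chart, and let $Y'$ be a connected component of the intersection of $Y$ with the strict transform of $\cF$. As $\cQ$ is constant over $Y'$, each $\cF_a$ is a trivial cover over $Y'$. This trivialization lifts uniquely to the formal completion along $Y'$, and hence to the tube of $Y'$. So the reduction maps of the $\cF_a$ give the required isomorphism on each chart.
\end{proof}

\section{Proof of Theorem \ref{theorem:not_injective} -- The ambient variety}\label{section:ambient}

\begin{setup}\label{setup:injective}
Suppose that $C$ has characteristic zero and that $p\geq5$, so that $e\geq4$. Take $d=2$ and $g=4$, and let $\cY$ be the scheme called $\cD$ in Proposition \ref{prop:lift}. Thus $Y$ is a smooth projective surface and $\cY_k$ is supersingular. After a finite extension of $O$, we fix a point $y\in\cY(O)$ and a basis of $y^*\omega$.
\end{setup}

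\begin{proposition}\label{prop:ambient}
In Setup \ref{setup:injective}, let $n\geq4$. There are a flat projective $O$-scheme $\cX$, a morphism $\cX\to\cY$, and a line bundle $\Lambda$ on $\cX$ with an isomorphism $\Lambda^e\cong\omega$, such that the following hold. Here $\cF\subset\cX$ is the fiber over $y$, and $\cF'\to\cF$ is the $\mu_e$-torsor of $e$-th roots in $\Lambda$ of the basis of $y^*\omega$.
\begin{enumerate}
\item $X$ is smooth and connected of dimension $n$.
\item $\cF$ is smooth over $O$ of relative dimension $n-2$, and $F$ is connected.
\item The torsor $F'$ gives an isomorphism $\pet(F)\cong\mu_e$.
\item Every square in $\pet(F)$ has trivial image in $\pet(X)$.
\end{enumerate}
\end{proposition}

This is a relative form of the Godeaux-Serre construction \cite{Ser58}. The idea of realizing non-residually finite central extensions of arithmetic groups on projective varieties goes back to Catanese-Koll\'ar \cite{CK92} and Nori. We recall the two results over $\mathbb{C}$ that enter the proof.

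\begin{theorem}\label{theorem:deligne}\cite{Del78}
Let $g\geq2$, and consider the preimage of $\mathrm{Sp}_{2g}(\Z)$ in the universal cover of $\mathrm{Sp}_{2g}(\mathbb{R})$, a central extension by $\Z$. Each of its subgroups of finite index contains $2\Z$.
\end{theorem}

\begin{theorem}\label{theorem:GM}\cite[Part II, 1.2]{GM88}
Let $\overline{U}\subset\mathbb{P}^N_{\mathbb{C}}$ be an irreducible projective variety and let $U\subset\overline{U}$ be a smooth Zariski open subset. Let $L$ be a linear subspace of codimension at most $\dim U-2$ with $\overline{U}\cap L\subset U$. Then $U\cap L$ is connected and $\pi_1(U\cap L)\to\pi_1(U)$ is an isomorphism.
\end{theorem}

In \emph{loc.\ cit.}, $L$ is replaced by a small neighborhood. As $\overline{U}\cap L\subset U$, the intersection of $U$ with this neighborhood deformation retracts onto $U\cap L$.

\begin{proof}[Proof of Proposition \ref{prop:ambient}]
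Fix $a>n$, and let $B=\mathbb{P}^{a-1}\subset\mathbb{P}(V)$ be the $e$-uple Veronese embedding. Consider the bundle of lines in $(V\otimes\cO_\cY)\oplus(V\otimes\omega)$ over $\cY$. The two summands give two disjoint copies of $\cY\times B$. Let $\cP$ be their fiberwise join, and let $\cP^\circ\subset\cP$ be the complement of the two copies.

A point of $\cP^\circ$ is a point of $\cY\times B\times B$ together with a line in $\cO(-e,0)\oplus(\cO(0,-e)\otimes\omega)$ that projects isomorphically to both summands. Thus $\cP^\circ$ is the $\mathbb{G}_m$-torsor over $\cY\times B\times B$ of isomorphisms
\[\cO(-e,e)\cong\omega.\]
In particular, $\Lambda:=\cO(-1,1)$ satisfies $\Lambda^e\cong\omega$ on $\cP^\circ$. The map $\cP^\circ\to\cY$ is a Zariski locally trivial fibration. Its fiber $J$, of dimension $2a-1$, is the $\mathbb{G}_m$-torsor of $\cO(-e,e)$ over $B\times B$. Hence $\pi_1(J(\mathbb{C}))=\Z/e$, and the universal cover of $J(\mathbb{C})$ is the $\mu_e$-torsor attached to $\Lambda$.

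Embed $\cP$ in a projective space over $O$. Let $\cX$ be its intersection with $2a+1-n$ hyperplanes that are general on both the special and the generic fiber. The complement of $\cP^\circ$ has relative dimension $a+1<2a+1-n$ over $O$, so $\cX\subset\cP^\circ$. As $\cP^\circ$ is Cohen-Macaulay and $\cX_k$ has the expected dimension, $\cX$ is flat over $O$. Now (1) and (2) follow from the theorems of Bertini.

Assertions (3) and (4) concern \'etale fundamental groups of projective varieties. We may therefore descend all the generic fibers to a countable algebraically closed field, embed it in $\mathbb{C}$, and use topological fundamental groups. Write $P^\circ$ for the complex variety obtained from $\cP^\circ$. Theorem \ref{theorem:GM} gives
\[\pi_1(F)=\pi_1(J)=\Z/e,\qquad \pi_1(X)=\pi_1(P^\circ),\qquad\pi_1(Y)=\Gamma,\]
where $\Gamma\subset\mathrm{Sp}_{2g}(\Z)$ is the principal congruence subgroup of level $\ell$. The first equality proves (3).

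Let $\widetilde{\Gamma}$ be the fundamental group of the $\mathbb{C}^\times$-bundle of $\omega$ over the Siegel modular variety. As the automorphy factor of $\omega$ is a determinant, $\widetilde{\Gamma}$ is the preimage of $\Gamma$ in the universal cover of $\mathrm{Sp}_{2g}(\mathbb{R})$. The $e$-th power map from the $\mathbb{C}^\times$-bundle of $\Lambda$ to that of $\omega$ induces a homomorphism $\pi_1(P^\circ)\to\widetilde{\Gamma}/e\Z$. It maps the exact sequence
\[\pi_1(J)\longrightarrow\pi_1(P^\circ)\longrightarrow\pi_1(Y)\longrightarrow1\]
to the exact sequence
\[1\longrightarrow\Z/e\longrightarrow\widetilde{\Gamma}/e\Z\longrightarrow\Gamma\longrightarrow1.\]
On $\pi_1(J)$ it is the monodromy of the $\mu_e$-torsor attached to $\Lambda$. So both outer maps are bijective, and $\pi_1(X)\cong\widetilde{\Gamma}/e\Z$, with $\pi_1(F)$ corresponding to the central subgroup $\Z/e$. By Theorem \ref{theorem:deligne}, the squares in this subgroup die in every finite quotient. This proves (4).
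\end{proof}

\begin{corollary}\label{corollary:dies}
With $X$ and $F$ as in Proposition \ref{prop:ambient}, let $u\in\ptemp(F)$ map to a square in $\mu_e$. Then $u$ has trivial image in $\ptemp(X)$.
\end{corollary}

\begin{proof}
Let $X'\to X$ be a finite Galois \'etale cover and let $X'^{\infty}$ be its universal topological covering. We must show that $u$ acts trivially on the fiber of $X'^\infty$.

By Proposition \ref{prop:ambient}(3), each connected component of $X'|_F$ is a quotient of $F'$. Since $p\nmid e$, the torsor $\cF'\to\cF$ is \'etale, so these components have good reduction. By Proposition \ref{prop:facts}(4), their Berkovich spaces are contractible. Hence $X'^{\infty}|_F$ is a disjoint union of copies of components of $X'|_F$. On the fibers of these, $u$ acts trivially by Proposition \ref{prop:ambient}(4).
\end{proof}

\section{Proof of Theorem \ref{theorem:not_injective} -- The complete intersection}\label{section:intersection}

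We remain in Setup \ref{setup:injective}. Let $m$ and $\sigma_1,\dots,\sigma_r$ be given by Lemma \ref{lemma:sections}, and apply Proposition \ref{prop:ambient} with $n=4r+3$. In this section, $D$ denotes a complete intersection in $X$ rather than a divisor.

Choose a line bundle $H$ on $\cX$ such that both $H$ and $H':=H\otimes\Lambda^{-1}\otimes\omega^{-m}$ are very ample. Choose sections
\[v_j\in H^0(\cX,H'),\qquad w_{ij}\in H^0(\cX,H)\qquad(1\leq i\leq r,\ 1\leq j\leq4)\]
with no common zero on $\cX_k$. This is possible because there are $4r+4>n$ of them. Let $D\subset X$ be defined by the $4r$ equations
\begin{equation}\label{eq:kummer}
w_{ij}^e-\sigma_iv_j^e+\varpi G_{ij}=0,
\end{equation}
where the $G_{ij}\in H^0(\cX,H^e)$ are general. By the theorems of Bertini, imposing the equations one at a time gives a chain of smooth connected ample divisors
\begin{equation}\label{eq:chain}
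X=X_0\supset X_1\supset\dots\supset X_{4r}=D,\qquad\dim D=3.
\end{equation}
Likewise, $F_0:=F\cap D$ is a smooth connected curve, and its preimage $F_0'$ in $F'$ is connected. Let $\cD$ and $\cF_0$ be the flat closures of $D$ and $F_0$ in $\cX$.

For a connected reduced noetherian $\cX_k$-scheme $S$, set
\[\cQ(S):=\left\{(\psi,\alpha)\ \middle|\ \begin{array}{l}\psi\colon\cA_S\to E^g_S\text{ is a quasi-isogeny,}\\ \alpha\colon N_\psi\to\Lambda\text{ is an isomorphism of roots of }\omega\end{array}\right\}.\]
This is a presheaf by Proposition \ref{prop:root}.

\begin{proposition}\label{prop:split}
The restriction of $\cQ$ to $\cD_k$ is split.
\end{proposition}

\begin{proof}
Let $T$ be the normalization of an integral closed subscheme of $\cD_k$, with generic point $z$. By Lemma \ref{lemma:field}, there is a quasi-isogeny $\psi_0\colon\cA\to E^g$ over $\kappa(z)$. It extends over the normal scheme $T$ \cite[Proposition I.2.7]{FC90}. Over a connected $k$-scheme, the endomorphisms of $E^g$ are constant. So over every connected $T$-scheme, the quasi-isogenies are exactly the $\gamma\psi_0$ with $\gamma$ defined over $k$. It remains to show that for each such $\psi$, the $\mu_e$-torsor of isomorphisms $N_\psi\to\Lambda$ is trivial on $T$. As $T$ is normal, this may be checked at $z$.

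By Lemma \ref{lemma:sections}, applied to the image of $z$ in $\cY_k$, and by the last assertion of Proposition \ref{prop:root}, there are an index $i$ and a basis $\nu$ of $N_\psi\otimes\omega^m$ at $z$ with $\nu^e=\sigma_i(z)$. On $\cD_k$, the equations \eqref{eq:kummer} read $w_{i'j}^e=\sigma_{i'}v_j^e$. If all the $v_j$ vanished at $z$, then so would all the $w_{i'j}$, contrary to their choice. So $v_j(z)\neq0$ for some $j$. Then $w_{ij}/v_j$ is an element of $\Lambda\otimes\omega^m$ at $z$ whose $e$-th power is $\sigma_i(z)$. Sending $\nu$ to $w_{ij}/v_j$ gives the required isomorphism of roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:not_injective}]
By Proposition \ref{prop:split} and Lemma \ref{lemma:tubes}, we have a topological covering $\cQ^{\an}\to D^{\an}$. We first compute its restriction to $F_0$. The scheme $\cF_k$ lies over a single $k$-point of $\cY$. So on $\cF_k$ the abelian scheme $\cA$, the quasi-isogenies $\psi$ and the roots $N_\psi$ all come from $k$. Hence $\cQ|_{\cF_k}$ is represented by a disjoint union of copies of $\cF'_k$, indexed by the non-empty set of all $\psi$. By Lemma \ref{lemma:tubes}, applied to $\cF_0\subset\cD$,
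\begin{equation}\label{eq:restriction}
\cQ^{\an}|_{F_0^{\an}}\cong\coprod_\psi (F_0')^{\an}.
\end{equation}

Take the base point in $F_0(C)$. Since $F_0'$ is connected, the homomorphism $\ptemp(F_0)\to\mu_e$ is surjective. Since $e\geq4$, there is an element $u\in\ptemp(F_0)$ that maps to a non-trivial square. By \eqref{eq:restriction}, $u$ acts non-trivially on the fiber of $\cQ^{\an}$, so its image in $\ptemp(D)$ is non-trivial. Its image in $\ptemp(X)$ is trivial by Corollary \ref{corollary:dies}.

Thus $\ptemp(D)\to\ptemp(X)$ is not injective. Then neither is $\ptemp(X_{i+1})\to\ptemp(X_i)$ for some step of the chain \eqref{eq:chain}, and $(X_i,X_{i+1})$ is the desired pair.
\end{proof}

\section{Applications}\label{section:applications}

For Corollary \ref{corollary:constant}, we replace the lifts of Section \ref{section:EO} by a smooth compactification of one stratum.

\begin{lemma}\label{lemma:compactification}
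Let $\overline{S}$ be an integral projective threefold over $k$ and let $S\subset\overline{S}$ be a smooth affine dense open subset. There are a smooth projective threefold $W$, a morphism $W\to\overline{S}$ which is an isomorphism over $S$, and an effective ample divisor on $W$ supported in $W\setminus S$.
\end{lemma}

\begin{proof}
By Cossart-Piltant \cite{CP08,CP09}, there is a projective resolution $W_0\to\overline{S}$ which is an isomorphism over $S$. By Goodman \cite[Theorem 1]{Goo69}, there is a blow-up $W_1\to W_0$ of an ideal cosupported outside $S$, such that $W_1\setminus S$ is the support of an effective ample Cartier divisor $B$. By \cite[Proposition 4.4]{CP08}, this ideal becomes invertible after a sequence $W\to W_0$ of blow-ups with smooth centers outside $S$. So $W$ maps to $W_1$.

Let $R$ be an exceptional divisor for $W\to W_0$ such that $-R$ is ample over $W_0$, and hence over $W_1$. The pullback of $B$ has support $W\setminus S$. For $a\gg0$, the divisor $aB-R$ on $W$ is therefore ample and effective.
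\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:constant}]
Take $g=4$ and $(\varphi(1),\dots,\varphi(4))=(0,1,1,1)$. By Theorem \ref{theorem:oort}, $S_\varphi$ is a smooth threefold with a component $S$ that is not contained in the supersingular locus, and the closure $\overline{S}\subset\cS_k$ is projective. Moreover, $\overline{S}\setminus S$ lies in strata of dimension at most $2$, which are supersingular. The variety $S$ is affine \cite[Section 1.5]{Box15}.

Let $W$ be as in Lemma \ref{lemma:compactification}, and let $f$ be a section of a very ample line bundle on $W$ that vanishes only outside $S$. Take $O=k[[t]]$ and $\cX=W\otimes_kO$. Let $\cD\subset\cX$ be the zero scheme of a lift of $f$ that is general on the generic fiber. The pullback of $\cA$ along $\cX\to W\to\cS_k$ satisfies the hypotheses of Theorem \ref{theorem:criterion}. Hence the discrete quotient $\pi_1(D^{\an})$ of $\ptemp(D)$ is infinite.

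On the other hand, every connected finite \'etale cover of $W_C$ comes from $W$, and so has good reduction. By Proposition \ref{prop:facts}(4), its Berkovich space is contractible. Therefore $\ptemp(W_C)=\pet(W_C)$.
\end{proof}

\appendix
\section{Tempered coverings}\label{appendix}

We follow \cite[III.2]{And03} and \cite{Lep10}, which build on de Jong's theory of covering spaces \cite{dJ95}. Let $X/C$ be a smooth connected projective variety. The space $X^{\an}$ is path-connected and locally contractible \cite{Ber99,HL16}. Any covering of this topological space has a unique analytic structure for which the projection is a local isomorphism; we call it a \emph{topological covering}.

\begin{definition}
For a pointed connected finite Galois \'etale cover $X'\to X$, let $X'^{\infty}$ be the universal topological covering of $(X')^{\an}$. The \emph{tempered fundamental group} is the inverse limit of discrete groups
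\[\ptemp(X):=\varprojlim_{X'}\mathrm{Gal}(X'^{\infty}/X^{\an}).\]
\end{definition}

Equivalently, it is the automorphism group of the fiber functor on \emph{tempered coverings}, the quotients of topological coverings of finite \'etale covers. It is functorial for pointed morphisms. Its profinite completion is $\pet(X)$, and $\pi_1(X^{\an})$ is a discrete quotient of it.

\begin{proposition}\label{prop:facts}
Let $X$ be as above.
\begin{enumerate}
\item \cite[Chapter 14]{HL16} The space $X^{\an}$ has the homotopy type of a finite simplicial complex. In particular, $\pi_1(X^{\an})$ is countable.
\item \cite[Theorem 2.9]{dJ95} The fiber functors at any two geometric points of $X^{\an}$ are isomorphic. In particular, for $\xi\in X^{\an}$, the action of the absolute Galois group of $\cH(\xi)$ on fibers gives a homomorphism to $\ptemp(X)$, well defined up to conjugation.
\item \cite[Theorem 3.4.1]{Ber93} A finite \'etale cover of $X$ that splits completely over $\cH(\xi)$ splits over a neighborhood of $\xi$. If this holds for all $\xi\in X^{\an}$, the cover is a topological covering.
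\item \cite{Ber99} If $X$ has a smooth proper model over $\cO_C$, then $X^{\an}$ is contractible.
\end{enumerate}
\end{proposition}

\end{document}
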